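\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{#1}}\par\nopagebreak\medskip}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Regularity at the vacuum]{Regularity at the vacuum for bounded entropy solutions of the isentropic Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider bounded entropy solutions of the one-dimensional isentropic Euler equations with an arbitrary exponent $\gamma>1$ and no lower bound on the density. We prove that the density is upper semicontinuous almost everywhere, which Golding had shown for $\gamma=3$ away from vacuum. On the vacuum set we prove more. Outside a set of Hausdorff dimension at most $2-c$, which meets every time slice in dimension at most $1-c$, the density tends to zero and the velocity has a limit. No local $L^1$ to $L^\infty$ estimate holds at the vacuum. We replace it with a Harnack inequality for the mass and a rigidity theorem for dilute gas.
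\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the pointwise behavior of solutions $U=(\rho,m)$ of
\begin{equation}\label{euler}
\rho_t+m_x=0,\qquad m_t+\Big(\frac{m^2}{\rho}+p\Big)_x=0,\qquad p=\frac{\theta^2}{\gamma}\rho^\gamma,\quad \theta=\frac{\gamma-1}2>0,
\end{equation}
in an open set $\Omega\subset\R^2$. Any other constant in the pressure law is obtained by rescaling $U$. Where $\rho>0$, the velocity and the Riemann invariants are
\[
u=m/\rho,\qquad w=u+\rho^\theta,\qquad z=u-\rho^\theta .
\]
Let $\nu_U(dv)$ be the probability measure on $(z,w)$ with density proportional to $[(w-v)(v-z)]^\lambda$, where $\lambda=\frac{3-\gamma}{2(\gamma-1)}>-\frac12$. Write $\langle g\rangle=\int g\,d\nu_U$. The weak entropy pairs of Lions, Perthame, and Tadmor \cite{LPT} are
\[
\eta_g=\rho\langle g\rangle,\qquad q_g=u\eta_g+F_g,\qquad F_g=\theta\rho\langle (v-u)g\rangle,
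\]
all set to zero at vacuum. By a \emph{bounded entropy solution} we mean a measurable $U$ with $\rho\ge0$ and $m=0$ on $\{\rho=0\}$, such that $w$ and $z$ are locally bounded on $\{\rho>0\}$ and
\begin{equation}\label{entropy}
\partial_t\eta_g+\partial_xq_g\le0\quad\text{in }\mathcal D'(\Omega)\text{ for every convex }g.
\end{equation}
The choices $g=\pm1,\pm v$ give \eqref{euler}. This is the class in which compensated compactness produces global solutions for large data with vacuum \cite{LPT,LPS}.

Classical regularity is scarce in this class. For scalar laws, Silvestre \cite{Si} used De Giorgi's method \cite{DG} to prove continuity outside the jump set of \cite{DOW}. Golding \cite{Go} adapted the method to \eqref{euler} with $\gamma=3$. Besides a trace theorem, he proved that $\rho$, $w$, and $-z$ are upper semicontinuous at almost every point near which $\rho$ is bounded below. He left open what happens at the vacuum, and whether the phenomenon is special to $\gamma=3$. Later work has given vanishing mean oscillation off a one-dimensional set \cite{AMT1} and strong traces \cite{Ta} for genuinely nonlinear $2\times2$ systems, and concentration of the entropy dissipation for $\gamma=3$ \cite{AMT2}. Those results concern averages of the solution, and they require strict hyperbolicity, which excludes vacuum.

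\subsection{Semicontinuity of Solutions}

Let $Q_r(P)$ be the open square with center $P$ and side $2r$. Define $\overline\rho(P)=\lim_{r\to0}\esssup_{Q_r(P)}\rho$ and
\[
\overline w(P)=\lim_{r\to0}\ \esssup_{Q_r(P)\cap\{\rho>0\}}w,\qquad
\underline z(P)=\lim_{r\to0}\ \essinf_{Q_r(P)\cap\{\rho>0\}}z .
\]
If $\rho$ vanishes near $P$, then $\overline w(P)=-\infty$ and $\underline z(P)=+\infty$. Our first result removes both restrictions from \cite[Theorem 1.3]{Go}.

\begin{theorem}\label{thm:semi}
Let $\gamma>1$ and let $U$ be a bounded entropy solution in $\Omega$. Then
\[
\rho=\overline\rho\quad\text{almost everywhere in }\Omega.
\]
Moreover, $w=\overline w$ and $z=\underline z$ at every Lebesgue point of $U$ with $\rho>0$, and $U$ has essential limit zero at almost every point of $\{\rho=0\}$.
\end{theorem}

\subsection{Regularity at the Vacuum}

The main part of Theorem \ref{thm:semi} is the statement on $\{\rho=0\}$. This set may have positive measure and empty interior, and the gas around it may be arbitrarily light, so that it is invisible to the entropy dissipation measure. Call $P$ a \emph{vacuum point} if $r^{-2}\iint_{Q_r(P)}\rho\to0$ as $r\to0$, and set
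\[
\Sigma=\{P\in\Omega:\ P\text{ is a vacuum point and }\overline w(P)>\underline z(P)\}.
\]
At a vacuum point $P\notin\Sigma$, either $\rho$ vanishes near $P$ or $w$ and $z$ have a common essential limit. In the second case $\rho\to0$ and $u$ has a limit at $P$.

\begin{theorem}\label{thm:vac}
For each $\gamma>1$ there is $c>0$ such that every bounded entropy solution satisfies
\[
\dim_{\mathcal H}\Sigma\le2-c\qquad\text{and}\qquad \dim_{\mathcal H}\{x:(t,x)\in\Sigma\}\le1-c\quad\text{for every }t.
\]
\end{theorem}

\begin{remark}
Local boundedness of the velocity cannot be dropped. Section \ref{sec:app} gives a solution in a strip with $\rho\le1$, with finite velocity moments of every order, and with $\rho\ne\overline\rho$ on a set of positive measure.
\end{remark}

\begin{remark}
Two natural statements are not reached here. We prove no lower bound for $w$ near points with $\rho>0$, so there we obtain semicontinuity and not continuity. Also, $c$ comes from a compactness argument, and we do not decide whether $\dim_{\mathcal H}\Sigma\le1$.
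\end{remark}

\subsection{Proof Overview}

Using the symmetries recalled in Section \ref{sec:prelim}, we work under the normalization
\begin{equation}\tag{N}\label{N}
-L\le z\le w\le L\ \text{ on }\{\rho>0\},\qquad L=\frac1{1+\theta}.
\end{equation}
In Section \ref{sec:DG} we run a De Giorgi iteration with the mass coordinate as the evolution variable. Its constants do not degenerate at low density. It first gives a counterpart of \cite[Proposition 1.1]{Go}, where the exponent is $1/21$ and $\rho$ is assumed to be bounded below.

\begin{proposition}\label{prop:eps}
Let $U$ be an entropy solution in $Q_1$ and $U_0$ a constant state with $\rho_0>0$, both satisfying \eqref{N}. Then, almost everywhere on $Q_{1/2}\cap\{\rho>0\}$,
\[
(w-w_0)_++(z_0-z)_+\le C(\gamma,\rho_0)\,\|U-U_0\|_{L^1(Q_1)}^{1/2}.
\]
\end{proposition}

The exponent is optimal, as a smooth simple wave with height and width of order $\eps$ shows. For $\rho_0=0$ there is no estimate of this kind: an arbitrarily small mass can focus to unit density (Section \ref{sec:app}).

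The substitute at the vacuum is as follows. A Lebesgue point of $U$ with $\rho>0$ is \emph{fast} if $w>L/2$ there, and \emph{slow} if $z<-L/2$. We say that $U$ is \emph{$\delta$-mixed} in a square $Q$ if it is an entropy solution satisfying \eqref{N} in $Q$, and every square $Q_\delta(P)\subset Q$ contains a fast point and a slow point.

\begin{proposition}\label{prop:rigid}
There is $\delta=\delta(\gamma)\in(0,L)$ such that $\iint_{Q_1}\rho>\delta$ whenever $U$ is $\delta$-mixed in $Q_1$.
\end{proposition}

Section \ref{sec:harnack} shows that the mass of a mixed solution is doubling. In Section \ref{sec:rigid} this allows us to divide a dilute solution by its mass and pass to the limit, which proves Proposition \ref{prop:rigid}. In Section \ref{sec:semi} we deduce that $\Sigma$ is a countable union of uniformly porous sets.

Several tools are borrowed. Iterating on truncations of the Riemann invariants is Golding's idea. Lemma \ref{lem:int} is a version of the interaction functional of Bony and Varadhan (see \cite{GP}), and mass coordinates for weak solutions go back to Wagner \cite{Wa}. Section \ref{sec:rigid} uses a blow-up at typical points as in \cite{DOW}, Tartar's commutation relation \cite{Tar}, and an intermediate value lemma in the manner of \cite{DG}.

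\section{Preliminaries}\label{sec:prelim}

\subsection{Weak Entropies}

Entropy solutions are preserved by translations, dilations of $(t,x)$, and Galilean changes of frame. They are also preserved by
\[
(\rho,u)(t,x)\mapsto(a^{1/\theta}\rho,au)(at,x),\qquad a>0,
\]
and by the reflection $(x,u)\mapsto(-x,-u)$, which exchanges $w$ and $-z$. Thus any local bound $a\le z\le w\le b$ can be turned into \eqref{N}. From now on we assume \eqref{N}. It implies
\[
|u|\le L,\qquad p\le\rho\le1,\qquad |q_g|\le\eta_g\ \text{ for }g\ge0 .
\]
The mean of $\nu_U$ is $u$ and its variance is $\frac\theta\gamma\rho^{2\theta}$. Hence $F_g=p$ for $g=v$, and in general
\begin{align}
F_g&=\frac{\theta\rho}2\iint(v-v')(g(v)-g(v'))\,d\nu_U\,d\nu_U,\label{cov}\\
\langle g\rangle F_h-\langle h\rangle F_g&=\theta\rho\iint(v'-v)g(v)h(v')\,d\nu_U\,d\nu_U.\label{det}
\end{align}
For $g=(v-k)_+$ we write $\eta_k=\eta_g$, $F_k=F_g$, $\widetilde F_k=F_{g^2}$, and $\Delta_k=\langle g\rangle\widetilde F_k-\langle g^2\rangle F_k$.

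\begin{lemma}\label{lem:point}
Let $\rho>0$, $w\le k+A$, and $0<\eps\le\min(A,2)$. Then $F_k$ is nonincreasing in $k$, is positive exactly when $w>k$, and
\[
F_k\le p,\qquad F_k\le C(w-k)_+^{\lambda+2},\qquad 0\le\widetilde F_k\le2AF_k,\qquad F_{k+\eps}\le CA^{\lambda+2}\eps^{-2\lambda-6}\Delta_k .
\]
\end{lemma}

\begin{proof}
Everything except the second and fourth inequalities follows from \eqref{cov}. Put $\xi=\rho^\theta\le1$ and $d=(w-k)_+$, so that $p$ is a constant multiple of $\rho\xi^2=\xi^{2\lambda+3}$. For $0<a\le1$, the $\nu_U$-measure of $(w-a\xi,w)$ is comparable to $a^{\lambda+1}$. Therefore
\[
F_k\le Cp\min(1,d/\xi)^{\lambda+2},
\]
which gives the second inequality. Symmetrizing \eqref{det} gives
\[
\Delta_k=\frac{\theta\rho}2\iint(v-v')^2g(v)g(v')\,d\nu_U\,d\nu_U\ge0 .
\]
If $d\le\eps$, then $F_{k+\eps}=0$. Otherwise put $a=\frac12\min(1,\eps/\xi)\ge\eps/4$. Restricting the integral to $v,v'>w-a\xi$, where $g\ge\eps/2$, gives $\Delta_k\ge c\,p\,\eps^2a^{2\lambda+4}$. On the other hand, $F_{k+\eps}\le Cp(A/\eps)^{\lambda+2}a^{\lambda+2}$. The fourth inequality follows.
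\end{proof}

\subsection{The Mass Coordinate}

On a convex domain, \eqref{euler} provides Lipschitz functions $M$ and $\Pi$ with
\[
M_x=\rho,\quad M_t=-m,\qquad \Pi_x=m,\quad\Pi_t=-mu-p .
\]
Since $|M_t|\le M_x$,
\begin{equation}\label{mono}
M(t',x')\ge M(t,x)\quad\text{whenever }x'-x\ge|t'-t|.
\end{equation}
Hence through each point there is a $1$-Lipschitz curve $x=X(t)$ on which $M$ is constant. We call it a \emph{path}. Also,
\begin{equation}\label{massosc}
\iint_{Q_r}\rho\le2r\osc_{Q_r}M\le\iint_{Q_{3r}}\rho .
\end{equation}

For almost every $t$, the map $x\mapsto\mu=M(t,x)$ carries $\rho\,dx$ to Lebesgue measure and is one-to-one off a set of zero mass. We may thus regard a bounded, compactly supported function $\phi(t,x)$ as a function of $(t,\mu)$, extended by zero, with $\iint\rho\phi\,dx\,dt=\iint\phi\,d\mu\,dt$.

For a path $X$ on which $M=\mu$, and $J=[t_1,t_2]$, define the \emph{impulse}
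\[
I(\mu,J)=\Pi(t_1,X(t_1))-\Pi(t_2,X(t_2)).
\]
Since $|\Pi_x|\le M_x$, it does not depend on the choice of path and is $2$-Lipschitz in $\mu$. For continuous $\psi$, the field $(\rho,m)\psi(M)$ is divergence free, and $\rho\Pi_t+m\Pi_x=-\rho p$. Hence
\[
I(\mu,J)=\int_Jp(t,\mu)\,dt\quad\text{for almost every }\mu .
\]
We also have $|\Pi_t+\Pi_x|\le C(M_t+M_x)$, because $u\le L<1$. Join the two ends of the path through the origin by a horizontal segment and a segment of speed one. This gives
\begin{equation}\label{Iupper}
I\big(M(0),[-\tfrac14,\tfrac14]\big)\le C\osc_{Q_1}M .
\end{equation}
Finally, testing \eqref{euler} with $\phi\,(M-M(0))$ gives, for any constant $u_0$ and any $\phi\in C_c^1$,
\begin{equation}\label{rhop}
\iint\phi\,\rho p=-\iint(M-M(0))\big[\rho(u-u_0)\phi_t+(m(u-u_0)+p)\phi_x\big].
\end{equation}

\subsection{Notation}

Points are written $P=(t_P,x_P)$, and $Q_r=Q_r(0)$. The positive constants $c,C$ depend only on $\gamma$ unless we say otherwise. Since $\eta_g$ and $q_g$ are bounded, \eqref{entropy} may be tested with compactly supported Lipschitz functions.

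\section{Partial Regularity}\label{sec:DG}

We begin with two families of cutoffs adapted to the truncated entropies.

\begin{lemma}\label{lem:cut}
Let $g\ge0$ be convex and vanish on $(-\infty,k]$, and let $s<k$ and $s'>L$. Set
\[
Y=x-st+C_0M,\quad C_0=\theta^{-1}(k-s)^{-1/\theta},\qquad Y'=x-s't-C_0'M,\quad C_0'=\Big(\frac{\theta}{s'-L}\Big)^{1/\theta}.
\]
Then $\eta_gY_t+q_gY_x\ge0\ge\eta_gY'_t+q_gY'_x$.
\end{lemma}

\begin{proof}
The two expressions are $(u-s)\eta_g+(1+C_0\rho)F_g$ and $(u-s')\eta_g+(1-C_0'\rho)F_g$. We have $F_g\ge0$ and $\theta(k-u)\eta_g\le F_g\le\theta\rho^\theta\eta_g$.

The first expression is clearly nonnegative if $u\ge s$ or $\eta_g=0$. Otherwise $\rho^\theta>k-u>k-s$, so $C_0\rho F_g\ge F_g/\theta\ge(s-u)\eta_g$. The second is nonpositive if $\theta\rho^\theta\le s'-L$, and otherwise $C_0'\rho\ge1$.
\end{proof}

\begin{lemma}\label{lem:int}
For $i=1,2$, let $e_i,G_i\ge0$ be bounded on $\R\times(\mu_0,\infty)$, vanish outside a bounded time interval, and satisfy $\partial_te_i+\partial_\mu G_i\le0$. Then $\mathcal G_i(\mu)=\int G_i\,dt$ has a nonincreasing right-continuous representative, and for $\mu_0<\mu<\mu'$,
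\[
\int_\mu^{\mu'}\!\!\int(e_1G_2-e_2G_1)\,dt\,d\mu\le\mathcal G_1(\mu)\mathcal G_2(\mu).
\]
\end{lemma}

\begin{proof}
Monotonicity follows by integrating in $t$. For smooth functions, the functional
\[
\mathcal V(\mu)=\iint_{t<t'}G_1(t,\mu)G_2(t',\mu)\,dt\,dt'
\]
satisfies $0\le\mathcal V\le\mathcal G_1\mathcal G_2$ and $\mathcal V'\le-\int(e_1G_2-e_2G_1)\,dt$. Mollification gives the claim at common continuity points of the $\mathcal G_i$, and right-continuity gives it everywhere.
\end{proof}

The next lemma says that a wave cannot carry a large value of $w$ across a layer of gas unless its entropy flux is comparable to the mass of the layer.

\begin{lemma}\label{lem:pen}
Let $T=\{t_P-r\le t\le t_P,\ |x-x_P|\le t_P-t\}$ lie in the domain, and suppose $w\le k+A$ on $T\cap\{\rho>0\}$. Suppose $P$ is a Lebesgue point with $\rho(P)>0$ and $w(P)>k+\eps$, where $0<\eps\le\min(A,2)$. Let $-1\le s<k$, and let $P'=(t_P-r,x')\in T$ satisfy
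\begin{equation}\label{geom}
0<C_0\big(M(P)-M(P')\big)\le x'-x_P+sr .
\end{equation}
Then, for almost every $\mu\in(M(P'),M(P))$,
\[
\int(\mathbf 1_TF_k)(t,\mu)\,dt\ge c\,(\eps^2/A)^{\lambda+3}\,(M(P)-\mu).
\]
\end{lemma}

\begin{proof}
Let
\[
W=\{t>t_P-r,\ \ x-x_P>t-t_P,\ \ Y<Y(P)\}.
\]
By \eqref{mono}, $W\subset T$. On the left side of $T$ we have $Y-Y(P)\le-(1-s)(t_P-t)$, and $s<L<1$. Since $Y$ is Lipschitz, $W$ contains a small sector with vertex $P$. Condition \eqref{geom} says that $Y(P')\ge Y(P)$. As $Y$ is strictly increasing in $x$, it follows that $M\le M(P')$ on $\overline W\cap\{t=t_P-r\}$.

Let $g=(v-k')_+$ or $(v-k')_+^2$ with $k'\ge k$, and let $0\le\psi\in C^1_c(\R\times(M(P'),\infty))$. For $t>t_P-r$, test \eqref{entropy} with $\psi(t,M)\phi_1(Y)\phi_2(x-t)$. Here $\phi_1$ is nonincreasing, $\phi_2$ is nondecreasing, and their product increases to $\mathbf 1_W$. The test function vanishes near $t=t_P-r$. The terms in which a derivative falls on $\phi_1$ or $\phi_2$ are nonpositive, by Lemma \ref{lem:cut} and $q_g\le\eta_g$. The remaining terms give $\iint_W\rho\,(\langle g\rangle\psi_t+F_g\psi_\mu)\,dx\,dt\ge0$, that is,
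\[
\partial_t(\mathbf 1_W\langle g\rangle)+\partial_\mu(\mathbf 1_WF_g)\le0\quad\text{for }\mu>M(P').
\]
Let $\mathcal F(k',\mu)$ be the right-continuous representative of $\int\mathbf 1_WF_{k'}\,dt$. Lemmas \ref{lem:point} and \ref{lem:int} give, for $0<\eps'\le\eps$ and $M(P')<\mu<\mu'$,
\[
(\mu'-\mu)\,\mathcal F(k'+\eps',\mu')\le CA^{\lambda+3}(\eps')^{-2\lambda-6}\mathcal F(k',\mu)^2 .
\]
Fix $\mu\in(M(P'),M(P))$, put $h=(M(P)-\mu)/2$, and set
\[
y_j=h^{-1}(A/\eps^2)^{\lambda+3}\,\mathcal F\big(k+\eps(1-2^{-j}),\ \mu+h(1-2^{-j})\big).
\]
Then $y_{j+1}\le C^{j+1}y_j^2$. If $y_0$ is below a constant depending only on $\gamma$, then $y_j\to0$, so $\mathcal F(k+\eps,\mu+h)=0$. This means that $w\le k+\eps$ almost everywhere on $W\cap\{M>\mu+h\}\cap\{\rho>0\}$. That is impossible, because $P$ is a Lebesgue point and $W\cap\{M>\mu+h\}$ contains a sector at $P$. Hence $y_0\ge c$.
\end{proof}

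\begin{proof}[Proof of Proposition \ref{prop:eps}]
By reflection it suffices to treat $w$. Constants may depend on $\rho_0$. Let $d(P)$ be the distance from $P$ to $\partial Q_1$, and let $\Theta$ be the supremum of $d(P)(w(P)-w_0)$ over Lebesgue points with $\rho>0$. We may assume $\Theta>0$. Choose $P$ where this quantity exceeds $\Theta/2$, and put $r=d(P)/2$ and $A=\Theta/r$. Then $w\le w_0+A$ on $Q_r(P)\cap\{\rho>0\}$ and $w(P)>w_0+A/4$. In particular, $A\le8$.

Rescale $Q_r(P)$ to $Q_1$, and let $E\le r^{-2}\|U-U_0\|_{L^1}$ be the new $L^1$ distance to $U_0$. It suffices to prove $A^2\le CE$, and we may assume that $E$ is small. Then $M-M(0)$ is uniformly close to $\rho_0(x-u_0t)$ on $\overline{Q_1}$.

Take $k=w_0$, $s=u_0+\rho_0^\theta/2$, and $P'=(-1,-u_0-a)$, where $a\in(0,1-L)$ satisfies $2C_0\rho_0a\le\rho_0^\theta/2-a$. For small $E$ we have $\rho_0a/2\le M(0)-M(P')\le2\rho_0a$, so \eqref{geom} holds. Apply Lemma \ref{lem:pen} with $\eps=A/4$, integrate in $\mu$, and use Lemma \ref{lem:point}:
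\[
cA^{\lambda+3}\le\iint_T\rho F_{w_0}\le CA^{\lambda+1}\iint_T\rho(w-w_0)_+\le CA^{\lambda+1}E .
\]
The last step uses $\rho(w-w_0)=m-\rho u_0+\rho(\rho^\theta-\rho_0^\theta)\le C|U-U_0|$.
\end{proof}

\section{A Harnack Inequality}\label{sec:harnack}

\begin{proposition}\label{prop:harnack}
There is $V=V(\gamma)>0$ such that every solution that is $V$-mixed in $Q_{30}$ satisfies
\[
\osc_{Q_{10}}M\le C\osc_{Q_1}M\qquad\text{and}\qquad\Big(\osc_{Q_{10}}M\Big)^2\le C\iint_{Q_{21}}\rho p .
\]
\end{proposition}

\step{Step 1: The impulse on a thin layer}

There are constants $C_1,c_1$ with the following property for all small $V$. Let $X_1<X_2$ be paths in $Q_{22}$ with mass values $\mu_1<\mu_2$. If $X_2-X_1\le V$ on an interval $J=[t_1,t_2]$ of length $C_1V$, then
\begin{equation}\label{thin}
I(\mu_1,J)+I(\mu_2,J)\ge c_1(\mu_2-\mu_1).
\end{equation}

By reflection we may assume that $X_1+X_2$ is no larger at $t_2$ than at $t_1$. Then $X_1(t_2)\le X_1(t_1)+V$. Choose a fast point $P\in Q_V(t_2-V,X_1(t_2)+4V)$. It satisfies $X_2(t_P)<x_P<X_1(t_P)+7V$. Since $\rho\le1$, this gives
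\[
\mu_2\le M(P)\le\mu_1+7V .
\]
We apply Lemma \ref{lem:pen} with $s=L/8$, $k=\eps=L/4$, $A=1$, and $P'=(t_1,X_1(t_1))$. Here $r\ge(C_1-2)V$ and $-6V\le x'-x_P\le r$. So $P'\in T$ and \eqref{geom} holds if $C_1$ is large enough. As $F_k\le p$, we obtain $I(\mu,J)\ge c(\mu_2-\mu)$ for almost every $\mu\in(\mu_1,\mu_2)$. Letting $\mu\downarrow\mu_1$ proves \eqref{thin}.

\step{Step 2: Proof of Proposition \ref{prop:harnack}}

Fix $V\le1$ so small that $J=[-\frac14,\frac14]$ contains at least $8/c_1$ nonoverlapping intervals of length $C_1V$. Fix an integer $n>44/V^2$. Let $\ell=\osc_{Q_{10}}M$ and $\mu_*=M(0)$. By \eqref{mono} and reflection, we may assume $h:=M(0,20)-\mu_*\ge\ell/2$.

For $0\le j\le n$, let $X_j$ be a path with mass value $\mu_j=\mu_*+2^{-j}h$ and $X_j(0)\in[0,20]$. The widths $X_j-X_{j+1}$ are positive and $2$-Lipschitz on $J$, and their sum is at most $21$. One of them therefore has integral at most $11/n<V^2/4$ over $J$. This forces $X_j-X_{j+1}\le V$ on $J$.

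Put $d=\mu_j-\mu_{j+1}=\mu_{j+1}-\mu_*$. Sum \eqref{thin} over the subintervals and use that $I$ is $2$-Lipschitz in $\mu$:
\[
8d\le I(\mu_j,J)+I(\mu_{j+1},J)\le2I(\mu_*,J)+6d .
\]
Hence $I(\mu_*,J)\ge d\ge c_2\ell$ with $c_2=2^{-n-1}$. With \eqref{Iupper}, this is the first assertion.

Moreover, $I(\mu,J)\ge c_2\ell/2$ for $\mu_*\le\mu\le\mu_*+c_2\ell/4$, and these paths stay in $Q_{21}$ during $J$. Integrating in $\mu$ gives the second assertion. \qed

\section{Rigidity of Dilute Gas}\label{sec:rigid}

This section proves Proposition \ref{prop:rigid}. We show that the collisions in a dilute mixed gas would all have to occur in a single state $U_0$. The following lemma rules this out.

\begin{lemma}\label{lem:ivl}
Given a state $U_0$ with $\rho_0>0$, there is $\kappa>0$ with the following property. If a solution satisfies \eqref{N} in $Q_1$ and $\{\rho>\rho_0/2\}$ fills exactly half of $Q_1$, then the set $\{\rho\ge\kappa,\ |U-U_0|\ge\kappa\}\cap Q_1$ has measure at least $\kappa$.
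\end{lemma}

\begin{proof}
Otherwise there are solutions $U_n$ with $U_n-U_0\mathbf 1_{S_n}\to0$ in $L^1(Q_1)$, where $S_n=\{\rho_n>\rho_0/2\}$ fills half of $Q_1$. Pass to a weak limit $\alpha$ of $\mathbf 1_{S_n}$. By \eqref{euler}, $\alpha_t+u_0\alpha_x=0$ and $p_0\alpha_x=0$, so $\alpha\equiv\frac12$. Therefore $M_n-M_n(0)\to\frac12\rho_0(x-u_0t)$ uniformly. In the limit, \eqref{rhop} reads $\frac12\rho_0p_0\iint\phi=\frac14\rho_0p_0\iint\phi$, a contradiction.
\end{proof}

Call a sequence $U_n$ \emph{dilute} if, for all $R,\delta>0$ and all large $n$, $U_n$ is $\delta$-mixed in $Q_R$ and $\iint_{Q_R}\rho_n\le\delta$. Suppose Proposition \ref{prop:rigid} fails for a sequence $\delta_n\to0$. Dilating by $\delta_n^{-1/4}$ produces a dilute sequence. We show that none exists, passing to subsequences freely.

\step{Step 1: A homogeneous limit}

Let $\sigma_n=\iint_{Q_1}\rho_n$. It is positive and tends to zero. For large $n$, Proposition \ref{prop:harnack} applies at any fixed center and scale. With \eqref{massosc}, it gives
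\begin{equation}\label{doubling}
\iint_{Q_{10r}(P)}\rho_n\le C\iint_{Q_{3r}(P)}\rho_n,\qquad \osc_{Q_R}M_n\le C_R\sigma_n .
\end{equation}
So the nonnegative measures
\[
f_n=\sigma_n^{-1}\rho_n\,\delta_{u_n}(dv)\,dx\,dt,\qquad D_n=-\sigma_n^{-1}\big(\partial_t\eta_{v^2}(U_n)+\partial_xq_{v^2}(U_n)\big)
\]
are locally bounded. They converge weakly to $f=\pi_P(dv)\varrho(dP)$ and $D$. Here each $\pi_P$ is a probability measure, and $\varrho$ is a nonzero doubling measure on $\R^2$.

By differentiation with respect to $\varrho$, we can choose $P$ that is a $\varrho$-Lebesgue point of $P'\mapsto\pi_{P'}(g)$ for every continuous $g$, and at which $D(Q_r(P))=O(\varrho(Q_r(P)))$ as $r\to0$. Take $r_j\to0$ with $\varrho(\partial Q_{r_j}(P))=0$, and let $T_j(P')=(P'-P)/r_j$. For each $j$, the sequence $U_n(P+r_j\,\cdot)$ is dilute, and its two limit measures are
\[
\frac{(T_j)_\#f}{\varrho(Q_{r_j}(P))}\qquad\text{and}\qquad r_j\,\frac{(T_j)_\#D}{\varrho(Q_{r_j}(P))}.
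\]
Since $\varrho$ is doubling, as $j\to\infty$ the first converges to a product measure with velocity factor $\pi_P$, and the second converges to zero. Passing to a diagonal sequence, we may assume that
\[
f=\pi(dv)\varrho(dP)\ \text{ with $\pi$ independent of $P$},\qquad D=0 .
\]

\step{Step 2: The limit has constant density and several velocities}

By \eqref{rhop} with $u_0=0$, \eqref{doubling}, and H\"older's inequality,
\begin{equation}\label{higher}
\iint_{Q_R}\rho_np_n\le C_R\sigma_n^2,\qquad\iint_{Q_R}\rho_n^{1+\theta}\le C_R\sigma_n^{1+\theta/\gamma}=o(\sigma_n).
\end{equation}
Let $g$ be a polynomial. Up to $O(\rho^{1+\theta})$, we have $\eta_g=\rho g(u)$ and $q_g=\rho ug(u)$. Hence
\[
\sigma_n^{-1}(\eta_g,q_g)(U_n)\rightharpoonup(\pi(g),\pi(vg))\,\varrho .
\]
Since $C_gv^2\pm g$ is convex on $[-L,L]$ for large $C_g$, the divergence of the left side is bounded by $C_gD_n$. It therefore tends to zero locally in total variation.

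If $\pi=\delta_{u_0}$, then $\rho_n|u_n-u_0|+p_n$ is $o(\sigma_n)$ in $L^1_{loc}$. By \eqref{rhop}, $\iint_{Q_{21}}\rho_np_n=o(\sigma_n^2)$, contrary to Proposition \ref{prop:harnack}. So $\pi$ has positive variance. The equations $\pi(g)\varrho_t+\pi(vg)\varrho_x=0$ for $g=1$ and $g=v$ then force $\varrho=c_0\,dx\,dt$ with a constant $c_0>0$.

\step{Step 3: The commutation relation}

We claim that, for polynomials $g,h$ and $\phi\in C_c^\infty(\R^2)$,
\begin{equation}\label{comm}
\sigma_n^{-2}\iint\phi\,(\eta_gq_h-\eta_hq_g)(U_n)\longrightarrow c_0^2\big(\pi(g)\pi(vh)-\pi(h)\pi(vg)\big)\iint\phi .
\end{equation}
The usual div-curl lemma does not apply, because the normalized fields need not be bounded in $L^2$.

Let $(a,b)$ and $(a',b')$ be the normalized pairs for $g$ and $h$, minus their constant weak limits. We omit the index $n$. It suffices to show that $\iint\phi(ab'-a'b)\to0$. For each $n$ the fields are bounded, so we may mollify them at a scale so small that this integral changes by $o(1)$. Then $d=a_t+b_x$ and $d'=a'_t+b'_x$ tend to zero in $L^1_{loc}$. By \eqref{doubling}, all four fields are bounded in $L^\infty_tL^1_x$ on compact sets.

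For $\psi\in C_c^\infty(\R)$, the function $t\mapsto\int\psi a\,dx$ tends to zero weakly. Its derivative is the sum of a bounded term and a term that tends to zero in $L^1_{loc}$. So it tends to zero locally uniformly. This applies in particular to $\hat\rho-c_0$, where $\hat\rho$ is the mollified $\rho_n/\sigma_n$. Since $|a|\le C_g(1+\hat\rho)$, we can replace $\psi$ by the indicator of an interval:
\begin{equation}\label{unif}
\int_y^xa(t,x')\,dx'\to0\quad\text{locally uniformly in }(t,x,y).
\end{equation}
The same holds for $a'$. Put $N(t,x)=\int_0^1\int_y^xa(t,x')\,dx'\,dy$. Then $N_x=a$ and $N_t=-b+B(t)+E$. Here $B(t)=\int_0^1b(t,y)\,dy$ is locally bounded, and $|E(t,x)|\le\int_{-R}^R|d(t,x')|\,dx'$ on the support of $\phi$, for some fixed $R$. Therefore
\[
\iint\phi(ab'-a'b)=-\iint N(\phi_ta'+\phi_xb'+\phi d')-\int B(t)\int\phi a'\,dx\,dt-\iint\phi a'E .
\]
The first two terms tend to zero by \eqref{unif}. The third tends to zero because $d\to0$ in $L^1_{loc}$ and $a'$ is bounded in $L^\infty_tL^1_x$. This proves \eqref{comm}.

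\step{Step 4: Proof of Proposition \ref{prop:rigid}}

Fix a nonzero $\phi\ge0$ and put $c_\phi=c_0^2\iint\phi$. Let $\Lambda_n$ be the image of $\theta\sigma_n^{-2}\phi\rho_n^2\,dx\,dt$ under $U_n$. It is a measure on the locally compact set of states with $\rho>0$ that satisfy \eqref{N}. By \eqref{higher}, $\Lambda_n$ is locally bounded, so it converges vaguely to some $\Lambda$.

By \eqref{det} and \eqref{comm}, the positive measures $(v-v')^2\int\nu_U\otimes\nu_U\,d\Lambda_n(U)$ converge to $c_\phi(v-v')^2\,\pi\otimes\pi$ against polynomials, and hence weakly on $[-L,L]^2$. If $G$ is continuous and vanishes near the diagonal, then $U\mapsto\iint G\,d\nu_U\,d\nu_U$ is continuous and vanishes for small $\rho$. Consequently
\[
\int\nu_U\otimes\nu_U\,d\Lambda(U)=c_\phi\,\pi\otimes\pi\quad\text{on }\{v\ne v'\}.
\]
In particular $\Lambda\ne0$, since $\pi$ is not a Dirac mass. The left side gives no mass to the diagonal, because $\nu_U$ has no atoms. So, for continuous $\psi$,
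\[
\int\nu_U(\psi)^2\,d\Lambda(U)=c_\phi\Big(\pi(\psi)^2-\sum_v\pi(\{v\})^2\psi(v)^2\Big)\le c_\phi\,\pi(\psi)^2 .
\]
Taking $\psi=v^j-\pi(v^j)$ for $j=1,2,\dots$ shows that $\nu_U=\pi$ for $\Lambda$-almost every $U$. As $\nu_U$ determines $U$, the measure $\Lambda$ is a positive multiple of $\delta_{U_0}$. The state $U_0$ has $\rho_0>0$ and does not depend on $\phi$.

Take $\kappa$ from Lemma \ref{lem:ivl}, and let
\[
S_n=\{\rho_n>\rho_0/2\},\qquad K_n=\{\rho_n\ge\kappa,\ |U_n-U_0|\ge\kappa\}.
\]
Using first a $\phi$ supported in $Q_1$, and then a $\phi$ equal to one on $Q_2$, we obtain
\begin{equation}\label{contra}
\liminf\sigma_n^{-2}|S_n\cap Q_1|>0,\qquad\sigma_n^{-2}|K_n\cap Q_2|\to0 .
\end{equation}
For large $n$, $S_n$ fills less than half of $Q_1(P)$ for every $P\in Q_1$. So almost every $P\in S_n\cap Q_1$ has a radius $r<1$ for which $S_n$ fills exactly half of $Q_r(P)$. By Lemma \ref{lem:ivl}, $|K_n\cap Q_r(P)|\ge\kappa r^2$. Vitali's covering lemma now gives $|S_n\cap Q_1|\le C\kappa^{-1}|K_n\cap Q_2|$, which contradicts \eqref{contra}. \qed

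\section{Semicontinuity}\label{sec:semi}

At low density, nearly extreme values of $w$ can be followed backward in time along nearly straight lines.

\begin{lemma}\label{lem:back}
For $0<\beta<L/30$ there is $C_\beta$ with the following property. Assume \eqref{N} in $Q_{20}$ and $C_\beta\osc_{Q_{20}}M\le\beta$. Let $P\in Q_5$ be a Lebesgue point with $\rho>0$ and $w>L-\beta$. Then, for almost every $\tau\in(0,4)$, we have $\rho>0$ and $w>L-\beta$ at $(t_P-\tau,x)$ for a set of $x$ of positive measure in $\{|x-x_P+L\tau|\le10\beta\}$.
\end{lemma}

\begin{proof}
Use Lemma \ref{lem:cut} with $k=L-\beta$, $s=L-2\beta$, and $s'=L+\beta$, and let $C_\beta=\max(C_0,C_0')$. Put
\[
W=\{Y<Y(P)+\beta,\ \ Y'>Y'(P)-\beta\}.
\]
For $|\tau|\le4$, the section of $W$ at time $t_P-\tau$ lies in $\{|x-x_P+L\tau|\le10\beta\}$. Testing \eqref{entropy} with monotone functions of $Y$ and $Y'$ shows that $\int\mathbf 1_W\eta_k\,dx$ is essentially nonincreasing for $|t-t_P|<4$. Since $W$ is a neighborhood of the Lebesgue point $P$, this integral is positive on a set of times of positive measure in every neighborhood of $t_P$. Hence it is positive for almost every $t\in(t_P-4,t_P)$.
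\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vac}]
Take $\delta$ from Proposition \ref{prop:rigid}, and put $\beta=\delta/30$ and $\beta'=\min(\beta/C_\beta,\delta/2)$.

\emph{Decomposition.} Let $P\in\Sigma$. Choose rationals $a<\underline z(P)$ and $b>\overline w(P)$, and a rational square $Q\ni P$ on which $a\le z\le w\le b$ wherever $\rho>0$. Apply the symmetry that maps $[a,b]$ to $[-L,L]$. It is a linear change of variables that maps horizontal lines to horizontal lines. If $a$ and $b$ are close enough to $\underline z(P)$ and $\overline w(P)$, then in the new variables
\[
\overline w(P)>L-\beta,\qquad\underline z(P)<-L+\beta .
\]
By \eqref{massosc}, there is also an integer $j$ such that, for all $r\le1/j$, the square $Q_{20r}(P)$ lies in the image of $Q$ and
\[
\osc_{Q_{20r}(P)}M\le\beta'r .
\]
For fixed $(a,b,Q,j)$, let $Z$ be the set of points with these properties. Countably many such sets cover $\Sigma$, so it suffices to bound the dimensions of $Z$ and of its slices.

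\emph{Porosity.} We claim that, for $P\in Z$ and $r\le1/j$, some square $Q_{\beta r}(t_P,y)$ with $|y-x_P|\le4r$ misses $Z$. Rescale so that $P=0$ and $r=1$, and suppose not.

Let $Q_\delta(t,x)\subset Q_1(-2,0)$, and put $y=x-Lt\in(-4,4)$. The open square $Q_\beta(0,y)$ meets $Z$, so it contains a Lebesgue point with $\rho>0$ and $w>L-\beta$. By Lemma \ref{lem:back}, for almost every $t'$ with $|t'-t|<\delta/2$, these two inequalities hold at $(t',x')$ for a set of $x'$ of positive measure satisfying
\[
|x'-x|\le\delta/2+12\beta<\delta .
\]
Thus $Q_\delta(t,x)$ contains a fast point. By reflection it also contains a slow point. So $U$ is $\delta$-mixed in $Q_1(-2,0)$, while its mass there is at most $2\beta'\le\delta$ by \eqref{massosc}. This contradicts Proposition \ref{prop:rigid} and proves the claim.

\emph{Dimension.} By the claim, there is an integer $N=N(\gamma)$ such that every sufficiently small dyadic square has a dyadic subsquare, $N$ generations below, that misses $Z$. Indeed, either the concentric square of half the side misses $Z$, or we apply the claim at a point of $Z$ in it. The same holds for dyadic intervals on each horizontal line. Counting squares and intervals gives
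\[
\dim_{\mathcal H}Z\le\frac{\log_2(4^N-1)}N<2,\qquad\dim_{\mathcal H}\{x:(t,x)\in Z\}\le\frac{\log_2(2^N-1)}N<1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semi}]
Let $P$ be a Lebesgue point of $U$, and normalize the solution near $P$.

If $\rho(P)>0$, apply Proposition \ref{prop:eps} to $U(P+r\,\cdot)$ with $U_0=U(P)$, and let $r\to0$. This gives $\overline w(P)\le w(P)$ and $\underline z(P)\ge z(P)$. The opposite inequalities hold at any such Lebesgue point. Since $2\rho^\theta=w-z$, we also get $\overline\rho(P)=\rho(P)$.

If $\rho(P)=0$, then $P$ is a vacuum point. Unless $P$ belongs to the null set $\Sigma$, we have $\overline\rho(P)=0$. As $|m|\le\rho$, the solution then has essential limit zero at $P$.
\end{proof}

\section{Appendix}\label{sec:app}

Both examples announced in the introduction are built from the classical affine solution
\[
\rho=\frac1{a(t)}\Big(1-\frac{x^2}{a(t)^2}\Big)_+^{\frac1{\gamma-1}},\qquad u=\frac{\dot a(t)}{a(t)}\,x,\qquad\ddot a=\theta a^{-\gamma},\quad a(0)=1,\quad\dot a(0)=0 .
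\]
Here $\dot a^2=1-a^{1-\gamma}<1$. Thus $\rho\le1$, $|u|\le1$, and the support lies in $\{|x|\le1+|t|\}$. The solution is smooth where $\rho>0$. All pairs $(\eta_g,q_g)$ are continuous and vanish on the boundary of the support, so \eqref{entropy} holds with equality.

\emph{Failure of an $L^1$ to $L^\infty$ estimate.} The solutions $U^\eps(t,x)=U(t/\eps,x/\eps)$ have $|w|,|z|\le2$ and total mass $C\eps$. They are continuous, and $\rho^\eps(0,0)=1$.

\emph{Failure for unbounded velocities.} Let $\Omega=\R\times(0,1)$, and let $E\subset\R$ be compact and nowhere dense, with positive measure. Choose points $(t_j,x_j)\in\Omega$ that accumulate at every point of $E\times(0,1)$, with distinct $t_j\notin E$ and $\operatorname{dist}(t_j,E)\to0$. The $t_j$ have pairwise disjoint neighborhoods $J_j\subset\R\setminus E$.

Let $U_j$ be $U^{\eps_j}$, centered at $(t_j,x_j)$ and given an additional velocity $V_j$. Take $V_j>1$ so large that $\{(V_j-1)|t-t_j|\le2\}\subset J_j$, and take $\eps_j=2^{-j}e^{-V_j}$. The support of $U_j$ in $\Omega$ then lies in $J_j\times(0,1)$.

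The sum $\sum_jU_j$ has $\rho\le1$, and $\rho|u|^n\in L^\infty_tL^1_x$ for every $n$. It satisfies \eqref{entropy} with equality for all convex $g$ of polynomial growth. On $E\times(0,1)$, however, $\rho=0$ and $\overline\rho=1$.

\end{document}
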